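\documentclass[english]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Sub-elliptic estimates on compact groups via mean displacement}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Delta$ and $L$ be sub-Laplacians on a compact connected metrizable group. Suppose that the heat kernel of $\Delta$ is at most $\exp(At^{-\lambda})$ in small time, with $0<\lambda<1$, and that the intrinsic distances satisfy $d_L\le C(d_\Delta)^c$. Hou and Saloff-Coste proved that the Dirichlet form of $L$ then controls that of $\Delta^\epsilon$ for $0<\epsilon<(1-\lambda)c-2\lambda$. We give a short proof which needs no off-diagonal estimate, no bound on derivatives of the heat kernel, and no geodesics. It works for all $0<\epsilon<(1-\lambda)c$. The resulting heat kernel bounds for $L$ are improved accordingly. Examples on the infinite dimensional torus show that the Besov-Lipschitz version of the comparison is obtained with the best exponent.
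\end{abstract}

\section{Introduction}
On a compact Lie group, a H\"older comparison between a sub-Riemannian distance and the Riemannian distance is reflected in a sub-elliptic estimate: the sub-Laplacian dominates a fractional power of the Laplacian, see e.g. \cite{FP}. On an infinite dimensional compact group, a left-invariant diffusion need not have a heat kernel and its intrinsic distance need not be finite, so the classical arguments do not apply directly. After treating perturbations with comparable Dirichlet forms in \cite{HSelliptic}, Hou and Saloff-Coste \cite{HS} obtained a sub-elliptic estimate in this setting under an on-diagonal heat kernel assumption. The purpose of this paper is to give an elementary proof of their theorem.

To be specific, let $\Delta$ and $L$ be sub-Laplacians on a compact connected metrizable group $G$, and let $(\mu_t)_{t>0}$ be the Gaussian semigroup of $\Delta$. The two hypotheses are that $\log\mu_t(e)\le At^{-\lambda}$ for $0<t<1$, where $0<\lambda<1$, and that $d_L\le C_0(d_\Delta)^c$, where $0<c\le 1$. The conclusion of \cite[Theorem 3.1]{HS} is
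\begin{equation}\label{introform}
\|\Delta^{\epsilon/2}f\|_2^2\le C\left(\mathcal E_L(f,f)+\|f\|_2^2\right)
\end{equation}
for $0<\epsilon<(1-\lambda)c-2\lambda$, together with a version for Besov-Lipschitz norms. The proof given there estimates $\partial_t(f*\mu_t)$. It draws on earlier theorems for an $L^1$ bound on $\partial_t\mu_t$, a Gaussian bound on $\partial_t\mu_t$, the continuity of $d_\Delta$, and the existence of sub-Riemannian geodesics in the Lie quotients of $G$. The $L^1$ bound is responsible for the term $2\lambda$.

We estimate $f*\mu_t-f$ instead. This is an average of increments of $f$ against a probability measure, so all we need to know about the diffusion is its mean displacement,
\begin{equation}\label{intromean}
\int_G d_\Delta(e,y)\,d\mu_t(y)\le Kt^{(1-\lambda)/2}.
\end{equation}
We derive (\ref{intromean}) from the on-diagonal hypothesis by one integration by parts and Jensen's inequality. This yields Theorem \ref{formthm} in Section \ref{comparesection}, which contains both parts of \cite[Theorem 3.1]{HS} and gives (\ref{introform}) for all $0<\epsilon<(1-\lambda)c$. The proof uses only the definitions in Section \ref{background} and the spectral theorem.

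The estimate (\ref{intromean}) should not be regarded as new. It also follows by integrating the Gaussian bound of Bendikov and Saloff-Coste \cite{BSoff}, and $t^{(1-\lambda)/2}$ is the scale in their results on sample paths \cite{BSpaths}. Our direct proof is a dual form of Nash's method of bounding the first moment by the entropy \cite{Nash} (compare Kuwada's lemma in \cite{GKO}), and its main computation is of the kind used by Gaffney \cite{Gaffney} and Davies \cite{Davies}. Describing smoothness by the size of $f*\mu_t-f$ is classical. A closely related study of Lipschitz seminorms on compact groups, defined through the semigroup and through the distance, is made by Bendikov, Chen and Saloff-Coste in \cite[Section 5]{BCS}.

In Section \ref{kernelsection} we recover the heat kernel bounds of \cite[Theorem 4.1]{HS}, for a larger range of parameters, by comparing eigenvalues. Section \ref{examplesection} shows that the exponent in the Besov-Lipschitz estimate cannot be increased.

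\section{Background}\label{background}
We use the framework of \cite[Section 2]{HS}; see also \cite{BSforms}. Throughout, $G$ is a compact connected metrizable group with identity $e$ and Haar probability measure $\nu$, and $\|\cdot\|_2$ is the norm of $L^2(G,\nu)$. The group $G$ is a projective limit of a sequence of compact Lie groups. The space $\mathcal B(G)$ of Bruhat test functions consists of the smooth real functions on these Lie quotients, lifted to $G$. A smooth function of finitely many test functions is again a test function.

A sub-Laplacian has the form $P=-\sum_iY_i^2$, where the $Y_i$ are left-invariant vector fields, only finitely many of which project nontrivially to any given Lie quotient. (The H\"ormander condition is also part of the definition, but we shall not need it.) For $f\in\mathcal B(G)$, the vector $\nabla_Pf:=(Y_if)_i$ has finitely many nonzero entries. The Dirichlet form $\mathcal E_P(f,f)=\|P^{1/2}f\|_2^2$ has $\mathcal B(G)$ as a core, and
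\begin{equation}\label{parts}
\mathcal E_P(f,g)=\int_G g\,Pf\,d\nu=\int_G\nabla_Pf\cdot\nabla_Pg\,d\nu,\qquad f,g\in\mathcal B(G).
\end{equation}
The heat semigroup $H_t^P=e^{-tP}$ is given by
\[
H_t^Pf(x)=\int_Gf(xy)\,d\mu_t^P(y),
\]
where $(\mu_t^P)_{t>0}$ is a convolution semigroup of symmetric probability measures tending weakly to $\delta_e$ as $t\to0$. This formula shows that if $f$ is smooth on a Lie quotient, then so is $H_t^Pf$. Moreover, $\partial_tH_t^Pf=-H_t^PPf=-PH_t^Pf$ is jointly continuous on $[0,\infty)\times G$.

The intrinsic distance is left-invariant, and the distance from $e$ to $y$ is
\begin{equation}\label{distdef}
d_P(y)=\sup\left\{\psi(y)-\psi(e):\psi\in\mathcal B(G),\ |\nabla_P\psi|\le1\mbox{ on }G\right\}\in[0,\infty].
\end{equation}

\begin{definition}
Let $\lambda>0$. We say that $P$ satisfies (CK$\lambda$) if every $\mu_t^P$ has a continuous density $\mu_t^P(\cdot)$ with respect to $\nu$, and there is $A>0$ such that $\mu_t^P(e)\le\exp(At^{-\lambda})$ for $0<t<1$.
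\end{definition}

Since $\mu_t^P=\mu_{t/2}^P*\mu_{t/2}^P$, symmetry and the Cauchy-Schwarz inequality give $\mu_t^P(x)\le\mu_t^P(e)$. Thus (CK$\lambda$) bounds the density on all of $G$.

\section{From distances to Dirichlet forms}\label{comparesection}
Let $\Delta$ and $L$ be sub-Laplacians on $G$. In this section $H_t$, $\mu_t$ and $\nabla$ refer to $\Delta$. For $0<\epsilon<2$ and $r\ge0$, a change of variable gives $\int_0^\infty(1-e^{-tr})^2t^{-1-\epsilon}\,dt=b_\epsilon r^\epsilon$ with $0<b_\epsilon<\infty$. So by the spectral theorem,
\begin{equation}\label{spectral}
b_\epsilon\|\Delta^{\epsilon/2}f\|_2^2=\int_0^\infty\|H_tf-f\|_2^2\,\frac{dt}{t^{1+\epsilon}},\qquad f\in L^2(G),
\end{equation}
and the integral is finite exactly when $f$ is in the domain of $\Delta^{\epsilon/2}$. For $0<\alpha\le1$, the Besov-Lipschitz norm associated with $L$ is
\[
\Lambda^{2,\infty}_{\alpha,L}(f):=\|f\|_2+\sup_{y\ne e}\frac{\|f(\cdot\,y)-f\|_2}{d_L(y)^\alpha},
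\]
where the quotient is $0$ if $d_L(y)=\infty$.

\begin{theorem}\label{formthm}
Let $\Delta$ and $L$ be sub-Laplacians on a compact connected metrizable group $G$. Assume that $\Delta$ satisfies {\em (CK$\lambda$)} with $0<\lambda<1$, and that
\begin{equation}\label{distcompare}
d_L\le C_0(d_\Delta)^c\quad\mbox{for some }0<c\le1,\ C_0>0.
\end{equation}
(1) If $0<\alpha\le1$ and $0<\epsilon<(1-\lambda)\alpha c$, there is a constant $C$ such that
\begin{equation}\label{besov}
\|\Delta^{\epsilon/2}f\|_2\le C\Lambda^{2,\infty}_{\alpha,L}(f),\qquad f\in L^2(G).
\end{equation}
(2) If $0<\epsilon<(1-\lambda)c$, there is a constant $C$ such that
\begin{equation}\label{form}
\|\Delta^{\epsilon/2}f\|_2^2\le C\left(\mathcal E_L(f,f)+\|f\|_2^2\right),\qquad f\in\mathcal D(\mathcal E_L).
\end{equation}
\end{theorem}

Part (2) is the case $\alpha=1$ of part (1), in view of the following familiar inequality. It is proved in \cite[Lemma 3.2]{HS} by integrating along geodesics, but it can be read off from (\ref{distdef}).

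\begin{lemma}\label{translation}
If $f\in\mathcal D(\mathcal E_L)$ and $d_L(y)<\infty$, then
\[
\|f(\cdot\,y)-f\|_2\le d_L(y)\,\mathcal E_L(f,f)^{1/2}.
\]
\end{lemma}
\begin{proof}
By density we may take $f\in\mathcal B(G)$. Write $L=-\sum Y_i^2$. Given a real function $g$ with $\|g\|_2=1$, put $\psi(z)=\int_Gf(xz)g(x)\,d\nu(x)$. Then $\psi\in\mathcal B(G)$ and $Y_i\psi(z)=\int_G(Y_if)(xz)g(x)\,d\nu(x)$, so $|\nabla_L\psi|^2\le\sum\|Y_if\|_2^2=\mathcal E_L(f,f)$. By (\ref{distdef}), $\psi(y)-\psi(e)\le d_L(y)\mathcal E_L(f,f)^{1/2}$. Take the supremum over $g$.
\end{proof}

The next lemma is the only place where (CK$\lambda$) enters the proof.

\begin{lemma}\label{mean}
Suppose that $\Delta$ satisfies {\em (CK$\lambda$)} with constant $A$, where $0<\lambda<1$. Set $\kappa=(1-\lambda)/2$ and $K=\sqrt A/(2^\kappa-1)$. Then
\[
\int_Gd_\Delta\,d\mu_t\le Kt^\kappa,\qquad 0<t<1.
\]
\end{lemma}
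\begin{proof}
Let $\psi\in\mathcal B(G)$ satisfy $|\nabla\psi|\le1$, and put $w_s=H_s\psi-\psi$. Then $w_0=0$ and $\partial_sw_s=-\Delta(w_s+\psi)$. For $k>0$, (\ref{parts}) gives
\[
\frac{d}{ds}\int_Ge^{kw_s}\,d\nu=-k^2\int_Ge^{kw_s}\left(|\nabla w_s|^2+\nabla w_s\cdot\nabla\psi\right)d\nu\le\frac{k^2}{4}\int_Ge^{kw_s}\,d\nu,
\]
because $u^2-u\ge-1/4$ for real $u$. Hence $\int_Ge^{kw_s}\,d\nu\le e^{k^2s/4}$. For $0<s<1$, Jensen's inequality and (CK$\lambda$) now give
\[
H_{2s}\psi(e)-H_s\psi(e)=\int_Gw_s\,d\mu_s\le\frac1k\log\int_Ge^{kw_s}\,d\mu_s\le\frac{As^{-\lambda}}{k}+\frac{ks}{4}.
\]
The minimum of the right side over $k$ is $\sqrt A\,s^\kappa$. Summing over $s=t/2,t/4,\dots$, we obtain
\begin{equation}\label{onepsi}
\int_G\psi\,d\mu_t-\psi(e)\le Kt^\kappa.
\end{equation}

To pass from $\psi$ to $d_\Delta$, use (\ref{distdef}) and the separability of $C(G)$ to write $d_\Delta=\sup_{j\ge1}\psi_j$, where $\psi_j\in\mathcal B(G)$, $|\nabla\psi_j|\le1$, $\psi_j(e)=0$ and $\psi_1=0$. The test function $\frac1n\log\sum_{j\le n}e^{n\psi_j}$ dominates $\max_{j\le n}\psi_j$, and its gradient is at each point a convex combination of the $\nabla\psi_j$. Applying (\ref{onepsi}) to it gives
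\[
\int_G\max_{j\le n}\psi_j\,d\mu_t\le Kt^\kappa+\frac{\log n}{n}.
\]
Let $n\to\infty$ and use monotone convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{formthm}]
Let $M=\Lambda^{2,\infty}_{\alpha,L}(f)<\infty$ and $\theta=(1-\lambda)\alpha c$. For $0<t<1$, Minkowski's inequality, (\ref{distcompare}), the concavity of $u\mapsto u^{\alpha c}$ and Lemma \ref{mean} give
\begin{align*}
\|H_tf-f\|_2&\le\int_G\|f(\cdot\,y)-f\|_2\,d\mu_t(y)\\
&\le C_0^\alpha M\int_G(d_\Delta)^{\alpha c}\,d\mu_t\le C_0^\alpha K^{\alpha c}M\,t^{\theta/2}.
\end{align*}
For $t\ge1$ we use $\|H_tf-f\|_2\le\|f\|_2\le M$. As $0<\epsilon<\theta$, (\ref{spectral}) yields
\[
b_\epsilon\|\Delta^{\epsilon/2}f\|_2^2\le\left(\frac{C_0^{2\alpha}K^{2\alpha c}}{\theta-\epsilon}+\frac1\epsilon\right)M^2.
\]
This is (1). By Lemma \ref{translation}, $\Lambda^{2,\infty}_{1,L}(f)\le\|f\|_2+\mathcal E_L(f,f)^{1/2}$, and (2) follows.
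\end{proof}

\section{Heat kernel upper bounds for sub-Laplacians}\label{kernelsection}
In \cite{HS}, heat kernel bounds for $L$ are deduced from (\ref{form}) through Nash inequalities for fractional powers. One can instead compare eigenvalues, as is customary for random walks on finite groups \cite{DSC}. By the Plancherel theorem, $\mu_t^P$ has a density in $L^2(G)$ if and only if $H_t^P$ is Hilbert-Schmidt, and then the two norms agree. A convolution of two $L^2$ functions is continuous. Consequently, the measures $\mu_t^P$, $t>0$, have continuous densities if and only if all the $H_t^P$ have finite trace, and in that case
\begin{equation}\label{trace}
\mu_t^P(e)=\|\mu_{t/2}^P\|_2^2=\operatorname{Tr}H_t^P.
\end{equation}

For the off-diagonal part of the next theorem, and nowhere else, we quote the same published result as \cite{HS} does, namely \cite[Theorem 3.1]{BSoff}. It implies that if a sub-Laplacian $L$ satisfies (CK$\gamma$) with $0<\gamma<1$, then for some $C,C'>0$,
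\begin{equation}\label{gaussian}
\mu_t^L(x)\le\exp\left\{\frac{C}{t^\gamma}-\frac{C'd_L(x)^2}{t}\right\},\qquad 0<t<1,\ x\in G.
\end{equation}

\begin{theorem}\label{kernelthm}
In the setting of Theorem \ref{formthm}, assume that $\lambda<(1-\lambda^2)c$. Then $L$ satisfies {\em (CK$\gamma$)} for every
\[
\gamma>\gamma_*:=\frac{\lambda}{(1-\lambda^2)c-\lambda}.
\]
If $2\lambda<(1-\lambda^2)c$, then $\gamma_*<1$ and (\ref{gaussian}) holds for every $\gamma\in(\gamma_*,1)$.
\end{theorem}

\begin{remark}
The threshold in \cite[Theorem 4.1]{HS} is $\lambda/(c-3\lambda-(2+c)\lambda^2)$, the denominator being assumed positive. That denominator is smaller than ours by $2\lambda(1+\lambda)$, so Theorem \ref{kernelthm} contains that result.
\end{remark}

\begin{proof}[Proof of Theorem \ref{kernelthm}]
Let $\xi_1\le\xi_2\le\cdots$ be the eigenvalues of $\Delta$, counted with multiplicity. By (\ref{trace}), $ne^{-t\xi_n}\le\exp(At^{-\lambda})$ for $0<t<1$. For large $n$ we may take $t=(2A/\log n)^{1/\lambda}$, which gives $\xi_n\ge a(\log n)^{1+1/\lambda}$ for some $a>0$.

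Fix $\gamma>\gamma_*$ and define $\epsilon$ by $\epsilon(1+1/\lambda)=1+1/\gamma$. The condition $\gamma>\gamma_*$ says precisely that $\epsilon<(1-\lambda)c$, so (\ref{form}) holds. By the min-max principle, $L$ has discrete spectrum $0\le\eta_1\le\eta_2\le\cdots$, with $\xi_n^\epsilon\le C(\eta_n+1)$. Thus, for some $a'>0$ and all $n\ge1$,
\[
\eta_n+1\ge a'(\log n)^{1+1/\gamma}.
\]
Young's inequality gives $2u\le a'tu^{1+1/\gamma}+C_1t^{-\gamma}$ for all $u\ge0$ and $t>0$. Taking $u=\log n$, we find
\[
\operatorname{Tr}H_t^L=\sum_{n\ge1}e^{-t\eta_n}\le\exp(t+C_1t^{-\gamma})\sum_{n\ge1}n^{-2},\qquad t>0.
\]
By (\ref{trace}), $L$ satisfies (CK$\gamma$). The last assertion follows from the result quoted above.
\end{proof}

\section{Examples}\label{examplesection}
\paragraph{Products of $SU(2)$.}
The sub-Laplacians on $\prod_1^\infty SU(2)$ constructed in \cite[Section 5]{HS} satisfy (\ref{distcompare}) with $c=1/3$. For this value of $c$, Theorem \ref{kernelthm} gives a continuous heat kernel when $\lambda<(\sqrt{13}-3)/2\approx0.30$, and a Gaussian bound when $\lambda<\sqrt{10}-3\approx0.16$. The corresponding limits in \cite{HS} are about $0.10$ and $0.08$.

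\paragraph{The infinite dimensional torus.}
The following example shows that the exponent $(1-\lambda)\alpha c$ in part (1) of Theorem \ref{formthm} is the best possible. We make no such claim for part (2).

\begin{proposition}
Let $0<\lambda<1$, $0<c\le1$ and $p=1/\lambda-1$. On $G=(\mathbb R/2\pi\mathbb Z)^\infty$, the operators
\[
\Delta=-\sum_{i\ge1}i^{1+p}\partial_i^2,\qquad L=-\sum_{i\ge1}i^{1+cp}\partial_i^2
\]
satisfy the hypotheses of Theorem \ref{formthm}, and (\ref{besov}) fails whenever $0<\alpha\le1$ and $\epsilon>(1-\lambda)\alpha c$.
\end{proposition}
\begin{proof}
The function $h(s)=\log\sum_{m\in\mathbb Z}e^{-sm^2}$ is decreasing, has a logarithmic singularity at $0$, and decays exponentially. Hence
\[
\log\operatorname{Tr}H_t^\Delta=\sum_{i\ge1}h(ti^{1/\lambda})\le t^{-\lambda}\int_0^\infty h(u^{1/\lambda})\,du,
\]
and $\Delta$ satisfies (CK$\lambda$). Represent $y\in G$ by coordinates $y_i\in(-\pi,\pi]$. The Lie quotients are flat tori, so $d_\Delta(y)^2=\sum i^{-1-p}y_i^2$ and $d_L(y)^2=\sum i^{-1-cp}y_i^2$. Splitting the second sum at $i=n$ gives
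\[
d_L(y)^2\le n^{(1-c)p}d_\Delta(y)^2+Cn^{-cp}.
\]
Since $d_\Delta$ is bounded, the choice $n=\lceil d_\Delta(y)^{-2/p}\rceil$ for $y\ne e$ proves (\ref{distcompare}).

Now let $f_n(x)=\sum_{i\le n}\cos x_i$. Then $\|f_n\|_2^2=n/2$, and
\begin{align*}
\|f_n(\cdot+y)-f_n\|_2^2=\sum_{i\le n}(1-\cos y_i)&\le2n\min\{1,\,n^{cp}d_L(y)^2\}\\
&\le2n^{1+\alpha cp}d_L(y)^{2\alpha}.
\end{align*}
So $\Lambda^{2,\infty}_{\alpha,L}(f_n)^2\le Cn^{1+\alpha cp}$, whereas
\[
\|\Delta^{\epsilon/2}f_n\|_2^2=\frac12\sum_{i\le n}i^{\epsilon/\lambda}\ge\frac{n^{1+\epsilon/\lambda}}{2(1+\epsilon/\lambda)}.
\]
Letting $n\to\infty$, we see that (\ref{besov}) forces $\epsilon\le\lambda\alpha cp=(1-\lambda)\alpha c$.
\end{proof}

\end{document}
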